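# A sharp stability criterion and asymptotics to all orders for the high-field Wigner–BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manzini and Frosali stated that a quantum drift-diffusion equation approximates the high-field Wigner–BGK equation with error $O(\varepsilon^2)$ when its diffusion matrix is uniformly elliptic. We find a scalar condition on the potential that is necessary and sufficient for the kinetic equation to be stable uniformly in $\varepsilon$. Under this condition we prove an expansion to every order, initial layers included, uniformly in the Planck constant and without ellipticity or decay of the potential. The $O(\varepsilon^2)$ estimate holds for data with three space derivatives instead of four, and three is optimal. We also show that ellipticity does not imply stability, so that the original theorem fails for some $C_c^\infty$ potentials.

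## 1. Introduction

### 1.1 The equation

The model of [1] is
$$\varepsilon(\partial_tw+v\cdot\nabla_xw)-\Theta[V]w=-\nu\Big(w-(F+\hbar^2F^{(2)})\int w\,dv\Big),\qquad x,v\in\mathbb R^d,\quad 0<\varepsilon\le1 .$$
Here $\Theta[V]$ is Wigner's potential operator, $F$ is the Maxwellian at inverse temperature $\beta$, and $\hbar^2F^{(2)}$ is Wigner's correction to it. We take the thermal velocity, $1/\nu$ and $1/\beta$ as units of velocity, time and energy, and put $h=\hbar\beta\nu$. For $f(x,\eta)=\int we^{-iv\cdot\eta}dv$ the equation becomes
$$\partial_tf=Sf+\varepsilon^{-1}Lf,\qquad S=-i\nabla_x\cdot\nabla_\eta,\qquad Lf=(i\delta-1)f+g\,\rho f, \tag{1}$$
where $\rho f=f(\cdot,0)$ is the density and
$$\delta(x,\eta)=\frac{V(x+h\eta/2)-V(x-h\eta/2)}h,\qquad g(x,\eta)=e^{-|\eta|^2/2}\Big(1-\frac{h^2}{24}\,\eta\cdot\nabla^2V(x)\eta\Big).$$
We allow $h=0$, in which case $\delta=\eta\cdot\nabla V$.

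Fix an integer $k>d/2$, and let $Y=H^k(\mathbb R^d_\eta)$ and $X=L^2(\mathbb R^d_x;Y)$. Then $X$ is the space $X_k$ of [1], and $\rho:X\to L^2$ is bounded. Let $Z_\varepsilon(t)$ be the solution operator of (1) on $X$. Put
$$M=\frac g{1-i\delta},\qquad Q=1-M\rho,\qquad E(\tau)=e^{(i\delta-1)\tau}.$$

We measure regularity of data by
$$\|f\|_{\mathcal H^m_l}=\sum_{|\alpha|+j\le m}\|\Lambda^j\partial_x^\alpha f\|_{L^2_xH^l_\eta},\qquad \Lambda=\frac{\langle\eta\rangle}{\langle h\eta\rangle},\qquad \langle\eta\rangle=(1+|\eta|^2)^{1/2}.$$
For fixed $h>0$ this is the space $H^m_l=H^m_xH^l_\eta$ of [1]. Uniformly for bounded $h$, the norm is controlled by $\sum_{|\alpha|\le m}\|\langle v\rangle^l\partial^\alpha_{x,v}w\|_{L^2}$.

We write $V\in\mathcal V^r$ if $V$ is real, of class $C^r$, and has bounded derivatives of orders $1,\dots,r$. This class contains constant applied fields and periodic potentials.

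### 1.2 Previous results

The classical high-field limit was studied by Poupaud [3]. For the quantum model (1), the strongest statement I know is due to Manzini and Frosali [1, Theorem 9.1], who use the modified Chapman–Enskog method of Mika and Banasiak [4]. See also their journal paper [2]; all comparisons below refer to the text of [1].

They derive the equation
$$\partial_tn=\nabla\cdot(n\nabla V)+\varepsilon\nabla\cdot(\mathsf D\nabla n+\mathsf Wn), \tag{2}$$
$$\mathsf D=I+\nabla V\otimes\nabla V+\tfrac{h^2}{12}\nabla^2V,\qquad \mathsf W=2\nabla^2V\nabla V+\Delta V\nabla V+\tfrac{h^2}{12}\nabla\Delta V .$$
Their approximation $f^{\rm MF}$ consists of $Mn$, a first corrector and initial layers. They assume that

- $h>0$ is fixed and $f_0\in H^4_{k+2}$;
- $V\in H^{k+2}$ and $\nabla\Delta V\in W^{5,\infty}$;
- $\mathsf D$ is uniformly positive definite.

Their conclusion is $\|Z_\varepsilon(t)f_0-f^{\rm MF}(t)\|_X\le C\varepsilon^2$ on bounded time intervals.

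The argument uses a bound on $Z_\varepsilon(t)$ that is uniform in $\varepsilon$, quoted in the proof of their Lemma 9.1. That bound does not follow from their hypotheses. The usual entropy argument is unavailable, since (1) does not preserve positivity of $w$.

### 1.3 New results

For $z=(q,\zeta)\in\mathbb R^{2d}$, $s\ge0$ and $\operatorname{Re}\lambda>-1$, define
$$\kappa_z(s)=e^{-s}\exp\Big(i\int_0^s\delta(q,\sigma\zeta)\,d\sigma\Big)\,g(q,s\zeta),\qquad \Phi(z,\lambda)=1-\int_0^\infty e^{-\lambda s}\kappa_z(s)\,ds .$$
Our stability condition is that, for some $c>0$,
$$|\Phi(z,\lambda)|\ge c\,\frac{\operatorname{Re}\lambda}{1+\operatorname{Re}\lambda}\qquad\text{for all }z\in\mathbb R^{2d},\ \operatorname{Re}\lambda>0. \tag{K}$$
We call a constant *uniform* if it depends only on $d$, $k$, $c$, the order $N$ below, and upper bounds for $h$ and for the stated derivatives of $V$.

**Theorem 1 (stability).** Let $V\in\mathcal V^{k+3}$ and $h\ge0$. The following are equivalent.

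1. Condition (K) holds.
2. There is $C$ such that $\|Z_\varepsilon(t)\|_{X\to X}\le Ce^{Ct}$ for all $t\ge0$ and $0<\varepsilon\le1$.
3. For some $t_0>0$, $\sup\{\|Z_\varepsilon(t)\|_{X\to X}:0\le t\le t_0,\ 0<\varepsilon\le1\}<\infty$.

Under (K), the constant $C$ is uniform.

Condition (K) holds with $c=1$ whenever
$$-I\le\tfrac{h^2}{12}\nabla^2V(x)\le3I\qquad\text{for all }x. \tag{3}$$
Indeed, in that case $g=e^{-u}(1-bu)$ with $u=|\eta|^2/2$ and $b\in[-1,3]$. Since $e^u\ge\max(1+u,3u-1)$, we get $|g|\le1$, and so $|\Phi|\ge1-(1+\operatorname{Re}\lambda)^{-1}$. In particular, (K) holds for every $V\in\mathcal V^2$ once $h$ is small.

**Theorem 2 (all orders).** Let $N\ge1$ and $m=\lceil3(N+1)/2\rceil$. Let $V\in\mathcal V^{k+N+m+2}$ satisfy (K). Then the approximation $f^{(N)}$ defined in (22) satisfies
$$\|Z_\varepsilon(t)f_0-f^{(N)}(t)\|_X\le Ce^{Ct}\,\varepsilon^{N+1}\|f_0\|_{\mathcal H^m_{k+N+1}}\qquad(t\ge0,\ 0<\varepsilon\le1),$$
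with a uniform constant. In particular, for $V\in\mathcal V^{k+6}$ satisfying (K),
$$\|Z_\varepsilon(t)f_0-f^{\rm MF}(t)\|_X\le Ce^{Ct}\,\varepsilon^2\|f_0\|_{\mathcal H^3_{k+2}}. \tag{4}$$
For $V=x_1$ and $h>0$, the norm on the right of (4) cannot be replaced by that of $H^s_l$ for any $s<3$ and any $l$.

The only differential equation one has to solve to construct $f^{(N)}$ is (2), with source terms.

**Corollary.** Let $V\in\mathcal V^{k+6}$. Then (K) holds if and only if, for every $f_0\in X$ and $t_0>0$,
$$\sup_{0\le t\le t_0}\|Z_\varepsilon(t)f_0-M\bar n(t)-E(t/\varepsilon)Qf_0\|_X\to0\qquad(\varepsilon\to0),$$
where $\partial_t\bar n=\nabla\cdot(\bar n\nabla V)$ and $\bar n(0)=\rho f_0$.

**Theorem 3 (instability).**

(a) Let $V\in\bigcap_r\mathcal V^r$, and suppose that $\Phi$ has a zero with $\operatorname{Re}\lambda>0$. Then for a residual set of real data $w_0\in\mathcal S(\mathbb R^{2d})$,
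$$\limsup_{\varepsilon\to0}\ \varepsilon^N\sup_{0\le t\le\sqrt\varepsilon}\|Z_\varepsilon(t)f_0\|_{L^2}=\infty\qquad\text{for every }N.$$

(b) For every $d\ge1$ and $h>0$, such a zero exists for some $V\in C_c^\infty$ with $\mathsf D\ge I/2$. Hence [1, Theorem 9.1] is false as stated.

The potential in (b) has $h^2\nabla^2V$ large near one point. In the semiclassical range (3), Theorem 2 confirms and strengthens the conclusion of [1]. I do not decide what happens for *smooth* data in the borderline case where (K) fails but $\Phi$ has no zero with $\operatorname{Re}\lambda>0$.

**Sources of the methods.** Condition (K) is in the spirit of Penrose's criterion and of Kreiss's resolvent condition. For finite hyperbolic relaxation systems, the role of $\varepsilon$-uniform stability was identified by Yong [5] and by Lorenz and Schroll [6]. The latter showed, for constant coefficients, that the subcharacteristic condition is not sufficient in general. Treating a Volterra equation for the density by semiclassical calculus follows an idea used by Han-Kwan and Rousset [7] for Vlasov–Poisson. The anti-Wick calculus is standard [8]. Theorem 3(a) uses the familiar choice of a nearly fastest growing mode, as in [9].

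## 2. Preliminaries

We have $\nabla_\eta\delta=\frac12[\nabla V(x+h\eta/2)+\nabla V(x-h\eta/2)]$ and $\min(|\eta|,1/h)\le2\Lambda$. So for $V\in\mathcal V^r$,
$$|\delta|\le C|\eta|,\qquad|\partial_x^\alpha\delta|\le C\Lambda\quad(1\le|\alpha|<r),\qquad|\partial_x^\alpha\partial_\eta^\beta\delta|\le C\quad(\beta\ne0,\ |\alpha|+|\beta|\le r). \tag{5}$$
In Sections 2–5 we assume $V\in\mathcal V^{k+3}$. Let $Y_1=\langle\eta\rangle^{-1}Y$. By (5), multiplication by $\nabla_x\delta$ or $\nabla_x^2\delta$ is bounded from $Y_1$ to $Y$, uniformly in $x$.

### 2.1 The collisionless group

Put $p=-i\varepsilon\nabla_x$ and $\tau=t/\varepsilon$. Then $Z_\varepsilon(t)=e^{\tau\mathcal L}$, where
$$\mathcal L=\mathcal G-1+g\rho,\qquad\mathcal G=p\cdot\nabla_\eta+i\delta .$$
Since $|\delta|+|\nabla\delta|\le C\langle\eta\rangle$, Nelson's commutator theorem [10, Theorem X.37], with the harmonic oscillator as comparison operator, shows that $\mathcal G$ is essentially skew-adjoint on $\mathcal S\subset L^2$. Let $U(s)=e^{s\mathcal G}$. Because $\mathcal S$ is a core, Duhamel's formula applies to distributional solutions that are continuous in $L^2$.

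**Lemma 1.** For $s\ge0$ we have $\|U(s)\|_{X\to X}\le C\langle s\rangle^k$. If $\langle\eta\rangle f$ and $pf$ belong to $X$, then
$$\eta\,U(s)f=U(s)(\eta-sp)f-\varepsilon\int_0^s(s-\sigma)\,U(s-\sigma)(\nabla_x\delta)U(\sigma)f\,d\sigma . \tag{6}$$
There is a uniform $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$,
$$\|\langle\eta\rangle U(s)f\|_X\le Ce^{s/8}\big(\|\langle\eta\rangle f\|_X+\|spf\|_X\big). \tag{7}$$

*Proof.* For $|\beta|\le k$, the commutator $[\partial_\eta^\beta,\mathcal G]$ is a differential operator in $\eta$ of order $|\beta|-1$ with bounded coefficients. Unitarity in $L^2$ and induction on $|\beta|$ give the first bound.

For $\Gamma=\eta-(s-\sigma)p$ we have $[\partial_\sigma-\mathcal G,\Gamma]=-\varepsilon(s-\sigma)\nabla_x\delta$, which gives (6). For $h>0$, the derivatives of $\delta$ that occur are bounded, so difference quotients justify these computations and show that the norms involved are finite. For $h=0$, $U$ acts on $w$ by composition with the Hamiltonian flow, and the chain rule does the same.

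By (6), the function $y(s)=\|\langle\eta\rangle U(s)f\|_X$ satisfies
$$y(s)\le C\langle s\rangle^k\big(\|\langle\eta\rangle f\|_X+\|spf\|_X\big)+C\varepsilon\int_0^s\langle s-\sigma\rangle^{k+1}y(\sigma)\,d\sigma .$$
For small $\varepsilon$, the integral can be absorbed into $\sup_{\sigma\le s}e^{-\sigma/8}y(\sigma)$. This gives (7). ∎

Thus $U$ is a weakly, hence strongly, continuous semigroup on $X$. Since $g\rho$ is bounded on $X$, the semigroup $e^{\tau\mathcal L}$ is well defined, and
$$\|e^{\tau\mathcal L}\|_{X\to X}\le Ce^{C\tau}\qquad(0<\varepsilon\le1). \tag{8}$$

### 2.2 Anti-Wick operators

Let $G(y)=(\pi\varepsilon)^{-d/4}e^{-|y|^2/2\varepsilon}$ and $\varphi_z(x)=G(x-q)e^{i\zeta\cdot x/\varepsilon}$. The map
$$\mathcal Bn(z)=(2\pi\varepsilon)^{-d/2}\int n\,\overline{\varphi_z}\,dx$$
is an isometry from $L^2(\mathbb R^d)$ into $L^2(\mathbb R^{2d})$. For a scalar or Hilbert-space-valued function $a(z)$, put $T(a)=\mathcal B^*a\mathcal B$. Then $\|T(a)n\|\le\|a\,\mathcal Bn\|$. For scalar $a$ we also have $\operatorname{Re}T(a)\le\sup\operatorname{Re}a$.

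We need four further facts.

**Products.** For bounded Lipschitz scalar functions $a$ and $b$,
$$\|T(a)T(b)-T(ab)\|\le C\varepsilon\operatorname{Lip}(a)\operatorname{Lip}(b). \tag{9}$$
Indeed, the projection $\Pi=\mathcal B\mathcal B^*$ has a kernel of modulus $(2\pi\varepsilon)^{-d}e^{-|z-z'|^2/4\varepsilon}$. Schur's test gives $\|[\Pi,a]\|\le C\sqrt\varepsilon\operatorname{Lip}(a)$, and $T(ab)-T(a)T(b)=\mathcal B^*[\Pi,a][b,\Pi]\mathcal B$.

**Derivatives.** Let $\partial=\frac12(\nabla_q-i\nabla_\zeta)$ and $P_z(x,y)=\varphi_z(x)\overline{\varphi_z(y)}$. Then $(x-q)P_z=\varepsilon\,\partial P_z$ and $(p-\zeta)P_z=i(x-q)P_z$. Integrating by parts in $z$, and then taking adjoints, gives
$$pT(a)=T(\zeta a)-i\varepsilon T(\partial a),\qquad T(a)p=T(\zeta a)+i\varepsilon T(\bar\partial a). \tag{10}$$

**Multiplication by $\delta$.** For $Y_1$-valued $a$,
$$\big\|\delta\,T(a)n-T(\delta(q,\cdot)a)n\big\|_X\le C\varepsilon\,\big\|(\|a\|_{Y_1}+\|\nabla_za\|_{Y_1})\,\mathcal Bn\big\|_{L^2}. \tag{11}$$
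To see this, expand $\delta(x,\cdot)$ to first order at $x=q$. The same integration by parts turns the linear term into $-\varepsilon T(\partial\cdot(a\nabla_q\delta))n$. The Taylor remainder $R(x,q)$ has norm at most $C|x-q|^2$ from $Y_1$ to $Y$. It contributes
$$\int R(x,q)G(x-q)u(q,x)\,dq,$$
where $u$ is the unitary semiclassical inverse Fourier transform of $a\,\mathcal Bn$ in $\zeta$. Cauchy–Schwarz in $q$, the bound $\||y|^2G\|_{L^2}\le C\varepsilon$ and Plancherel's theorem complete the proof of (11).

**Weights.** The marginal $\int|\mathcal Bn|^2dq$ is the spectral density of $n$ with respect to $p$, convolved with a Gaussian of variance $\varepsilon/2$. Hence
$$\|\langle s\zeta\rangle^2\mathcal Bn\|\le C\langle s\rangle^2\|\langle sp\rangle^2n\|. \tag{12}$$

## 3. The equation for the density

Let $f(\tau)=e^{\tau\mathcal L}f_0$ and $n=\rho f$. Duhamel's formula gives
$$f(\tau)=e^{-\tau}U(\tau)f_0+\int_0^\tau e^{-s}U(s)\big(g\,n(\tau-s)\big)\,ds. \tag{13}$$
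Applying $\rho$, we obtain the Volterra equation
$$n=F_0+K*n,\qquad F_0(\tau)=e^{-\tau}\rho U(\tau)f_0,\qquad K(s)n=e^{-s}\rho U(s)(gn). \tag{14}$$
Here and below, $*$ is convolution on $[0,\infty)$.

By (5) and the Gaussian decay of $g$,
$$|\kappa_z(s)|\le Ce^{-s-|s\zeta|^2/4},\qquad|\nabla_z\kappa_z(s)|\le C\langle s\rangle^2e^{-s},\qquad|\partial_s\kappa_z(s)|\le C\langle\zeta\rangle. \tag{15}$$
Write $\kappa(s)$ for the function $z\mapsto\kappa_z(s)$.

**Lemma 2.** For $\varepsilon\le\varepsilon_0$, $\ \|K(s)-T(\kappa(s))\|_{L^2\to L^2}\le C\varepsilon e^{-3s/4}$.

*Proof.* Let $\phi$ be $g$ times a monomial in $\eta$ of degree at most two. Set
$$a_\phi(s,z)(\eta)=\exp\Big(i\int_0^s\delta(q,\eta+\sigma\zeta)\,d\sigma\Big)\,\phi(q,\eta+s\zeta).$$
This function solves the frozen equation
$$\partial_sa_\phi=\zeta\cdot\nabla_\eta a_\phi+i\delta(q,\cdot)a_\phi,\qquad a_\phi(0,z)=\phi(q,\cdot). \tag{16}$$
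Fix $s$. For $n\in\mathcal S$ put
$$\mathcal E_\phi n=\rho U(s)(\phi n)-T(\rho a_\phi(s))n,\qquad|n|_j=\|\langle sp\rangle^jn\|_{L^2}.$$
We must show that $\|\mathcal E_gn\|\le C\varepsilon e^{s/4}\|n\|$.

*Step 1: $\|\mathcal E_\phi n\|\le C\varepsilon e^{s/4}|n|_2$.*

By (5), the $q$-gradient of the phase of $a_\phi$ is bounded by $Cs\langle\eta+s\zeta\rangle\langle s\zeta\rangle$. The other derivatives of the phase needed below contain a derivative in $\eta$ or $\zeta$, and are bounded by $C\langle s\rangle^2$. Also $\langle\eta\rangle\le C\langle\eta+s\zeta\rangle\langle s\zeta\rangle$. The Gaussian absorbs all powers of $\langle\eta+s\zeta\rangle$, so
$$\|a_\phi\|_{Y_1}+\|\nabla_za_\phi\|_{Y_1}+\|\nabla_za_\phi\|_{H^{k+1}}\le C\langle s\rangle^C\langle s\zeta\rangle^2 .$$
Let $u(\sigma)=T(a_\phi(\sigma))n$. By (16) and (10)–(12),
$$\|(\partial_\sigma-\mathcal G)u(\sigma)\|_X\le C\varepsilon\langle s\rangle^C|n|_2\qquad(0\le\sigma\le s).$$
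Moreover, $u(0)$ is $n$ times the $x$-convolution of $\phi$ with the even probability density $G^2$. Hence $\|u(0)-\phi n\|_X\le C\varepsilon\|n\|$. Duhamel's formula and Lemma 1 finish Step 1.

*Step 2: if the monomial in $\phi$ has degree at most one, then*
$$\|\mathcal E_\phi(sp_jn)-\mathcal E_{\eta_j\phi}n\|\le C\varepsilon e^{s/4}|n|_1 .$$

Apply $\rho$ to (6) with $f=\phi n$. The left side vanishes, and we get
$$\rho U(s)(\phi\,sp_jn)-\rho U(s)(\eta_j\phi n)=i\varepsilon s\,\rho U(s)(n\,\partial_{x_j}\phi)-\varepsilon\rho\int_0^s(s-\sigma)U(s-\sigma)(\partial_{x_j}\delta)U(\sigma)(\phi n)\,d\sigma .$$
By (7), the right side has norm at most $C\varepsilon e^{s/4}|n|_1$.

For the symbols we have $s\zeta_j\,\rho a_\phi=\rho a_{\eta_j\phi}$ and, as in (15), $|\nabla_z\rho a_\phi|\le C\langle s\rangle^2$. So (10) gives $\|T(\rho a_\phi)sp_j-T(\rho a_{\eta_j\phi})\|\le C\varepsilon\langle s\rangle^3$. Subtracting proves Step 2.

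*Step 3.* Write $n=n'+\sum_j(sp_j)^2n'$ with $n'=\langle sp\rangle^{-2}n$, so that $|n'|_2=\|n\|$. Applying Step 2 twice gives
$$\mathcal E_gn=\mathcal E_gn'+\sum_j\mathcal E_{\eta_j^2g}\,n'+O\big(\varepsilon e^{s/4}|n'|_2\big).$$
Step 1 bounds the remaining terms. ∎

## 4. Condition (K) implies stability

Let $\mathcal A=L^2(\mathbb R_+,e^sds)$, and write $\hat\kappa$ for the Laplace transform of $\kappa\in\mathcal A$. On the half-plane $\operatorname{Re}\lambda\ge-1/4$, the function $\hat\kappa$ tends to zero at infinity. Its supremum there, and its $L^2$ norms on vertical lines, are at most $C\|\kappa\|_{\mathcal A}$.

By (15), the map $z\mapsto\kappa_z$ is Lipschitz into $\mathcal A$. Its range is relatively compact. Indeed, along a sequence with $|\zeta|\to\infty$ the kernels tend to zero, and for bounded $\zeta$ one applies Arzelà–Ascoli and dominated convergence. The same argument applies to the union of the ranges over any family of pairs $(V,h)$ with common bounds.

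We say that a set $\mathcal K\subset\mathcal A$ satisfies the *root condition* if, for each $\kappa\in\mathcal K$, all zeros of $1-\hat\kappa$ in $\operatorname{Re}\lambda\ge0$ are simple and purely imaginary.

**Lemma 3.** Let $\mathcal K\subset\mathcal A$ be compact and satisfy the root condition. For $\kappa\in\mathcal K$, the solution of $\omega=\kappa+\kappa*\omega$ can be written as
$$\omega(s)=\kappa(s)+\omega^0(s)+\sum_jc_je^{s\mu_j}.$$
The sum is finite, and the $c_j,\mu_j$ are bounded Lipschitz functions of $\kappa\in\mathcal K$ with
$$-\tfrac14\le\operatorname{Re}\mu_j\le0,\qquad c_j\,(1-\hat\kappa(\mu_j))=0 .$$
For some $\theta>0$, the supremum and the Lipschitz constant of $\kappa\mapsto\omega^0(s)$ are at most $Ce^{-\theta s}$.

*Proof.* Fix $\kappa^0\in\mathcal K$. The function $1-\hat\kappa^0$ has finitely many zeros in $\operatorname{Re}\lambda\ge-1/4$. Choose $\theta\in(0,1/4)$ so that its only zeros in $\operatorname{Re}\lambda\ge-\theta$ are the simple imaginary ones.

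Let $\kappa$ lie in a small ball around $\kappa^0$. Then $|1-\hat\kappa|$ is bounded below on the line $\operatorname{Re}\lambda=-\theta$. By Rouché's theorem and the implicit function theorem, the zeros $\mu_j(\kappa)$ to the right of this line are simple and depend Lipschitz continuously on $\kappa$. They have real part at most $0$ when $\kappa\in\mathcal K$.

Since $\hat\omega-\hat\kappa=\hat\kappa^2/(1-\hat\kappa)$, Laplace inversion and a contour shift give the decomposition on this ball, with
$$c_j=-\frac1{\hat\kappa'(\mu_j)},\qquad\omega^0(s)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=-\theta}e^{\lambda s}\frac{\hat\kappa(\lambda)^2}{1-\hat\kappa(\lambda)}\,d\lambda .$$
The bounds on $\omega^0$ follow from Cauchy–Schwarz and the $L^2$ bound for $\hat\kappa$.

Now cover $\mathcal K$ by finitely many such balls, and sum the local decompositions against a subordinate Lipschitz partition of unity. Absorb the cutoffs into $c_j$ and $\omega^0$. Extend each $\mu_j$ to $\mathcal K$ by taking bounded Lipschitz extensions of its real and imaginary parts and truncating the real part to $[-1/4,0]$. ∎

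**Proposition 4.** Let $\gamma\ge0$. Suppose that all the kernels $e^{-\gamma s}\kappa_z(s)$ lie in a compact set $\mathcal K$ satisfying the root condition. Then
$$\|e^{\tau\mathcal L}\|_{X\to X}\le Ce^{(\gamma+C\varepsilon)\tau},$$
where $C$ depends only on $\mathcal K$, $d$, $k$ and the bounds for $h$ and $V$.

*Proof.* By (8) we may assume $\varepsilon\le\varepsilon_0$. Multiplying (13) and (14) by $e^{-\gamma\tau}$ preserves all the bounds used below, so we may take $\gamma=0$.

Apply Lemma 3 to $\kappa=\kappa_z$, and put $\omega^1=\kappa+\omega^0$. Then $c_j$, $\mu_j$ and $\omega^1(s)$ are bounded Lipschitz functions of $z$, uniformly in $s$. Define
$$\tilde\Omega(s)=T(\omega^1(s))+\sum_jT(c_j)e^{sT(\mu_j)} .$$
Since $-1/4\le\operatorname{Re}T(\mu_j)\le0$, we have $\|e^{sT(\mu_j)}\|\le1$ and $\|e^{-sT(\mu_j)}\|\le e^{s/4}$ for $s\ge0$. In particular, $\|\tilde\Omega(s)\|\le C$. We claim that
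$$\mathcal N:=\tilde\Omega-K-K*\tilde\Omega\qquad\text{satisfies}\qquad\sup_{s\ge0}\|\mathcal N(s)\|\le C\varepsilon . \tag{17}$$

By (9), $(\partial_s+T(\mu_j))T(e^{-s\mu_j})=O(\varepsilon se^{s/4})$. Hence
$$\|e^{-sT(\mu_j)}-T(e^{-s\mu_j})\|\le C\varepsilon s^2e^{s/4}. \tag{18}$$
Define
$$I_j(s)=\int_s^\infty K(\sigma)T(c_j)e^{-(\sigma-s)T(\mu_j)}d\sigma,\qquad\iota_j(s)=\int_s^\infty\kappa(\sigma)c_je^{-(\sigma-s)\mu_j}d\sigma .$$
Lemma 2, (9), (15) and (18) give $\|I_j(s)-T(\iota_j(s))\|\le C\varepsilon$ for all $s\ge0$. Also $\iota_j(0)=c_j\hat\kappa(\mu_j)=c_j$. The scalar equation $\omega=\kappa+\kappa*\omega$ therefore reads
$$\sum_j\iota_j+\omega^1-\kappa-\kappa*\omega^1=0 .$$
On the operator side,
$$\mathcal N(s)=\sum_j\big(T(c_j)-I_j(0)\big)e^{sT(\mu_j)}+\Big[\sum_jI_j+T(\omega^1)-K-K*T(\omega^1)\Big](s).$$
The first sum is $O(\varepsilon)$. By Lemma 2 and (9), the bracket differs by $O(\varepsilon)$ from $T$ applied to the left side of the scalar identity. This proves (17).

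Let $\Omega=K+K*K+\cdots$ be the resolvent kernel of (14), so that $\Omega=K+\Omega*K$. Convolving the definition of $\mathcal N$ on the left with $\Omega$ gives
$$\Omega=\tilde\Omega-\mathcal N-\Omega*\mathcal N .$$
Thus $\|\Omega(s)\|\le C+C\varepsilon\int_0^s\|\Omega\|$, and Gronwall's lemma yields $\|\Omega(s)\|\le Ce^{C\varepsilon s}$.

Finally, $n=F_0+\Omega*F_0$ and $\|F_0(\tau)\|\le Ce^{-\tau/2}\|f_0\|_X$. Hence $\|n(\tau)\|\le Ce^{C\varepsilon\tau}\|f_0\|_X$, and (13) gives the same bound for $\|f(\tau)\|_X$. ∎

**Proof of Theorem 1, 1⇒2.** Let $\mathcal K$ be the closure of all kernels $\kappa_z$ arising from pairs $(V,h)$ that obey the given bounds and satisfy (K) with the given $c$. This set is compact, and the inequality in (K) passes to all its elements. That inequality excludes both zeros with positive real part and multiple imaginary zeros. Proposition 4 with $\gamma=0$ gives statement 2 with a uniform constant. ∎

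The implication 2⇒3 is trivial.

## 5. Necessity and instability

Fix $z$ and $\lambda$ with $\operatorname{Re}\lambda>-1$, and put
$$\psi=\psi_{z,\lambda}=\int_0^\infty e^{-(1+\lambda)s}a_g(s,z)\,ds\in Y_1\cap H^{k+1}.$$
By (16),
$$\big(\lambda+1-\zeta\cdot\nabla_\eta-i\delta(q,\cdot)\big)\psi=g(q,\cdot),\qquad\psi(0)=1-\Phi(z,\lambda).$$
Let $u_\varepsilon(x,\eta)=\varphi_z(x)\psi(\eta)$. Both $(x-q)\varphi_z$ and $(p-\zeta)\varphi_z$ have $L^2$ norm $O(\sqrt\varepsilon)$. Therefore
$$(\lambda-\mathcal L)u_\varepsilon=\Phi(z,\lambda)\,\varphi_z\,g(q,\cdot)+O_X(\sqrt\varepsilon). \tag{19}$$

**Proof of Theorem 1, 3⇒1.** Statement 3 and the semigroup law give $\|e^{\tau\mathcal L}\|\le Ce^{C\varepsilon\tau}$. So $\|(\lambda-\mathcal L)^{-1}\|\le C/(\operatorname{Re}\lambda-C\varepsilon)$ whenever $\operatorname{Re}\lambda>C\varepsilon$. Fix $\operatorname{Re}\lambda>0$, apply this bound to (19), and let $\varepsilon\to0$. We obtain
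$$|1-\Phi|=|\psi(0)|\le C\|\psi\|_Y\le C'\,\frac{|\Phi|}{\operatorname{Re}\lambda},$$
with $C'$ independent of $z$ and $\lambda$. Hence $|\Phi|\ge\operatorname{Re}\lambda/(C'+\operatorname{Re}\lambda)$, which implies (K). ∎

**Proof of Theorem 3(a).** Let $\gamma_*>0$ be the supremum of $\operatorname{Re}\lambda$ over all zeros of $\Phi$. It is finite by (15). Fix $\theta\in(0,\gamma_*)$.

By Hurwitz's theorem, $1-\hat\kappa$ has no zero in $\operatorname{Re}\lambda>\gamma_*$ for any $\kappa$ in the closure of $\{\kappa_z\}$. So Proposition 4 applies with $\gamma=\gamma_*+\theta/2$. For small $\varepsilon$ it gives $\|e^{\tau\mathcal L}\|\le C_\theta e^{(\gamma_*+\theta)\tau}$.

Choose a zero $(z,\lambda)$ with $\operatorname{Re}\lambda>\gamma_*-\theta$. Then $\psi(0)=1$, and $\psi\in\mathcal S$ because $V\in\bigcap_r\mathcal V^r$. By (19) and Duhamel's formula,
$$\|e^{\tau\mathcal L}u_\varepsilon-e^{\lambda\tau}u_\varepsilon\|_X\le C_\theta\sqrt\varepsilon\,e^{(\gamma_*+\theta)\tau}\le C_\theta\sqrt\varepsilon\,e^{2\theta\tau}|e^{\lambda\tau}| .$$
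Take $\tau_\varepsilon=(8\theta)^{-1}\log(1/\varepsilon)$, so that $\sqrt\varepsilon\,e^{2\theta\tau_\varepsilon}=\varepsilon^{1/4}$. For small $\varepsilon$ we then have $\varepsilon\tau_\varepsilon\le\sqrt\varepsilon$ and
$$\|Z_\varepsilon(\varepsilon\tau_\varepsilon)u_\varepsilon\|_{L^2}\ge\tfrac12\|\psi\|_{L^2}\,\varepsilon^{-(\gamma_*-\theta)/(8\theta)} .$$

Each Schwartz seminorm of $u_\varepsilon$ grows at most like a power of $1/\varepsilon$, with an exponent independent of $\theta$. Since $\theta$ can be arbitrarily small, for each $N$ the family
$$\{\varepsilon^NZ_\varepsilon(t):0<\varepsilon\le1,\ 0\le t\le\sqrt\varepsilon\}$$
fails to be equicontinuous from $\mathcal S$ to $L^2$. Splitting $w_0$ into real and imaginary parts shows that the same is true on real data.

By the Banach–Steinhaus theorem, the real data with bounded orbit under this family form a meagre set. Take the union over $N\in\mathbb N$. By (8), an orbit can be unbounded only as $\varepsilon\to0$. ∎

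## 6. The expansion

In this section $V\in\mathcal V^r$ with $r=k+N+m+2$. Note that $m=N+2+\lfloor N/2\rfloor$.

### 6.1 Chapman–Enskog operators

Define operators acting on functions $n(x)$ by
$$\mathcal M_0n=Mn,\qquad A_j=\rho S\mathcal M_j,\qquad\mathcal M_{j+1}=\frac1{1-i\delta}\Big(S\mathcal M_j-\sum_{a+b=j}\mathcal M_aA_b\Big).$$
Since $\rho M=1$ and $\delta(x,0)=0$, induction gives $\rho\mathcal M_j=0$ for $j\ge1$. Therefore
$$L\mathcal M_0=0,\qquad S\mathcal M_j+L\mathcal M_{j+1}=\sum_{a+b=j}\mathcal M_aA_b . \tag{20}$$

At $\eta=0$ we have $i\nabla_\eta M=-\nabla V$ and $-\nabla_\eta^2M=\Sigma:=\mathsf D+\nabla V\otimes\nabla V$. It follows that
$$A_0n=\nabla\cdot(n\nabla V),\qquad A_1n=\nabla\cdot\big(\nabla\cdot(n\Sigma)-\nabla V\,A_0n\big)=\nabla\cdot(\mathsf D\nabla n+\mathsf Wn).$$
So (2) is the equation $\partial_tn=(A_0+\varepsilon A_1)n$.

Induction also gives the structure of these operators.

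- $\mathcal M_a$ is a differential operator in $x$ of order at most $a$. Its coefficients are $e^{-|\eta|^2/2}$ times polynomials in $\eta$, $h$, $(1-i\delta)^{-1}$, the derivatives $\partial_x^\alpha\partial_\eta^\beta\delta$ with $|\alpha|,|\beta|\le a$, and the derivatives of $V$ of orders $1,\dots,\max(2,2a+1)$.
- $A_b$ is a differential operator of order at most $b+1$. Its coefficients are polynomials in $h$ and the derivatives of $V$ of orders $1,\dots,2b+2$.

By (5), the following maps are therefore uniformly bounded:
$$\begin{aligned}\mathcal M_a,\ L\mathcal M_a&:H^{a+j}\to\mathcal H^j_l&&\text{if }2a+j+\max(l,2)\le r,\\ A_b&:H^{b+1+j}\to H^j&&\text{if }2b+2+j\le r.\end{aligned} \tag{21}$$
Our choice of $r$ covers every use of (21) below.

### 6.2 The drift-diffusion equation

**Lemma 5.** Condition (K) implies $\mathsf D\ge0$. If $\mathsf D\ge0$ and $2\le j\le m$, then the equation $\partial_tn=(A_0+\varepsilon A_1)n+F$ is uniquely solvable in $L^\infty_{\rm loc}([0,\infty);H^j)$, and
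$$\|n(t)\|_{H^j}\le Ce^{Ct}\Big(\|n(0)\|_{H^j}+\int_0^t\|F\|_{H^j}\Big)$$
with a uniform constant.

*Proof.* Fix $q$, and put $e=\zeta\cdot\nabla V(q)$ and $P=1+\lambda$. Since $\delta$ is odd in $\eta$, Taylor expansion near $(\zeta,\lambda)=(0,0)$ gives
$$P\,\Phi=\lambda-\frac{ie}{P^2}+\frac{3e^2}{P^4}+\frac{\zeta\cdot\mathsf D\zeta-e^2}{P^2}+O(|\zeta|^3).$$
By the implicit function theorem, $\Phi$ has a zero $\mu(\zeta)=ie-\zeta\cdot\mathsf D\zeta+O(|\zeta|^3)$. Condition (K) forces $\operatorname{Re}\mu\le0$, so $\mathsf D(q)\ge0$.

The estimate is Oleinik's energy estimate for degenerate parabolic equations. We may take $n$ real. The coefficients, in nondivergence form, have $r-4\ge m$ bounded derivatives. Apply $\partial^\alpha$, pair with $\partial^\alpha n$, and sum over $|\alpha|\le j$. The principal part gives the dissipation
$$-\varepsilon\sum_\alpha\int\nabla\partial^\alpha n\cdot\mathsf D\nabla\partial^\alpha n .$$
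After integration by parts, the only other terms not bounded by $C\|n\|_{H^j}(\|n\|_{H^j}+\|F\|_{H^j})$ are multiples of
$$\varepsilon\int\big(\partial_l\mathsf D:\nabla^2\partial^{\alpha-e_l}n\big)\,\partial^\alpha n .$$
Oleinik's inequality [11, Lemma 3.2.3] states that, if $\mathsf D\ge0$ everywhere and $H$ is a symmetric matrix, then
$$|\partial_l\mathsf D:H|^2\le C_d\|\nabla^2\mathsf D\|_\infty\operatorname{tr}(H\mathsf DH).$$
With Young's inequality, these terms are absorbed by the dissipation, at the cost of $C\|n\|_{H^j}^2$. Gronwall's lemma gives the bound. Existence follows by vanishing viscosity, and uniqueness from the $L^2$ estimate. ∎

### 6.3 Construction of the approximation

**Initial layers.** Put $n_0^{\rm in}=\rho f_0$ and $\ell_0(\tau)=E(\tau)Qf_0$. For $1\le j\le N$ define
$$n_j^{\rm in}=\int_0^\infty\rho S\ell_{j-1}\,d\sigma,$$
$$\ell_j(\tau)=-M\int_\tau^\infty\rho S\ell_{j-1}\,d\sigma-E(\tau)\sum_{a=1}^j\mathcal M_an^{\rm in}_{j-a}+\int_0^\tau E(\tau-\sigma)QS\ell_{j-1}(\sigma)\,d\sigma .$$
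We have $LM=0$, and $L=i\delta-1$ on $\ker\rho$. Hence $\partial_\tau\ell_j=L\ell_j+S\ell_{j-1}$, with $\ell_{-1}=0$. Also $\ell_j(0)=-\sum_{a=0}^j\mathcal M_an^{\rm in}_{j-a}$ for $j\ge1$.

**Bulk.** For $0\le j\le N$, solve successively
$$\partial_tn_j=(A_0+\varepsilon A_1)n_j+\sum_{b=2}^jA_bn_{j-b},\qquad n_j(0)=n_j^{\rm in}.$$
The higher-order operators $A_b$ enter only as sources.

The approximation is
$$f^{(N)}(t)=f^B(t)+\sum_{j=0}^N\varepsilon^j\ell_j(t/\varepsilon),\qquad f^B=\sum_{a+j\le N}\varepsilon^{a+j}\mathcal M_an_j . \tag{22}$$
By construction, $f^{(N)}(0)=f_0$.

For $N=1$, the function $n=n_0+\varepsilon n_1$ solves (2) with the corrected initial datum of [1, §7]. In the notation of [1], we have $\bar\varphi=Mn$, $\bar\psi_1=\mathcal M_1n$, $\tilde\psi_0=\ell_0$ and $\tilde\varphi_1+\tilde\psi_1=\ell_1$. Thus
$$f^{\rm MF}=f^{(1)}+\varepsilon^2\mathcal M_1n_1 . \tag{23}$$

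**Bounds.** The following bounds use $\mathsf D\ge0$ but not (K). Normalize $\|f_0\|_{\mathcal H^m_{k+N+1}}=1$. By (5),
$$|\partial_x^\alpha\partial_\eta^\beta e^{i\tau\delta}|\le C\langle\tau\rangle^{|\alpha|+|\beta|}\Lambda^{|\alpha|},$$
and $|\partial^\beta\Lambda|\le C\Lambda$. So $E(\tau)$ has norm at most $C\langle\tau\rangle^{r}e^{-\tau}$ on $\mathcal H^j_l$ when $l\ge1$ and $j+l\le r$. Moreover, $S:\mathcal H^{j+1}_{l+1}\to\mathcal H^j_l$ is bounded. Induction on $j$ and (21) give
$$\|n_j^{\rm in}\|_{H^{m-j}}\le C,\qquad\|\ell_j(\tau)\|_{\mathcal H^{m-j}_{k+N+1-j}}\le Ce^{-\tau/2}. \tag{24}$$

Put $m_j=m-\lfloor3j/2\rfloor$. Then $N+2-j\le m_j\le m-j$. For $2\le b\le j$ we also have $m_{j-b}-m_j\ge\lfloor3b/2\rfloor\ge b+1$. Lemma 5, (21) and induction on $j$ now give
$$\|n_j(t)\|_{H^{N+2-j}}\le\|n_j(t)\|_{H^{m_j}}\le Ce^{Ct}. \tag{25}$$

### 6.4 Proof of the estimates in Theorem 2

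Let $\mathcal R=\partial_t-S-\varepsilon^{-1}L$. By (20),
$$(S+\varepsilon^{-1}L)f^B=\sum_{a+b+j\le N}\varepsilon^{a+b+j}\mathcal M_aA_bn_j-\varepsilon^N\sum_{j=0}^NL\mathcal M_{N+1-j}n_j .$$
The equations for the $n_j$ give
$$\partial_tf^B=\sum_{a+b+j\le N}\varepsilon^{a+b+j}\mathcal M_aA_bn_j+\varepsilon^{N+1}\sum_{j=0}^N\mathcal M_{N-j}A_1n_j .$$

We cancel the term of order $\varepsilon^N$ with a smoothed corrector, which costs one derivative less than the exact one. Let $J=\langle p\rangle^{-1}$. It is a contraction on each $H^a$, and
$$\|(1-J)n\|_{H^a}\le C\varepsilon\|n\|_{H^{a+1}},\qquad\varepsilon\|Jn\|_{H^{a+1}}\le C\|n\|_{H^a}. \tag{26}$$
Put $\Xi=\sum_{j=0}^N\mathcal M_{N+1-j}Jn_j$. Then
$$\begin{aligned}\mathcal R\big(f^{(N)}+\varepsilon^{N+1}\Xi\big)={}&\varepsilon^N\sum_jL\mathcal M_{N+1-j}(1-J)n_j\\&+\varepsilon^{N+1}\Big(\sum_j\mathcal M_{N-j}A_1n_j+\partial_t\Xi-S\Xi\Big)\\&-\varepsilon^NS\ell_N(t/\varepsilon).\end{aligned} \tag{27}$$

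By (26), $\varepsilon\|JA_1n_j\|_{H^{N+1-j}}\le C\|n_j\|_{H^{N+2-j}}$. So the equation for $n_j$ and (25) give $\|J\partial_tn_j\|_{H^{N+1-j}}\le Ce^{Ct}$. With (21) and (25), this shows that
$$\|\Xi\|_X+\|S\Xi\|_X+\|\partial_t\Xi\|_X\le Ce^{Ct}.$$
By this bound, (21), (25) and (26), the first two lines on the right of (27) have $X$-norm at most $Ce^{Ct}\varepsilon^{N+1}$. By (24), the last line has norm at most $C\varepsilon^Ne^{-t/2\varepsilon}$, whose time integral is $O(\varepsilon^{N+1})$.

The difference $Z_\varepsilon(t)f_0-f^{(N)}-\varepsilon^{N+1}\Xi$ has initial value $-\varepsilon^{N+1}\Xi(0)$. Duhamel's formula and Theorem 1 bound it by $Ce^{Ct}\varepsilon^{N+1}$. This proves the main estimate. Estimate (4) follows from (23) and (25). ∎

**Remark.** Let $h>0$ be fixed and $k\le2$, which includes the smallest admissible weight for each $d\le3$. Then (4) holds for every potential that satisfies (K) and the regularity hypotheses of [1]. Indeed, interior elliptic estimates show that such a potential lies in $\mathcal V^7$ and has uniformly locally square-integrable eighth derivatives. For $N=1$, eighth derivatives are needed only when $k=2$, and only in the bound for $\|S\Xi\|_X$. There they occur linearly, as $\partial^8V(x\pm h\eta/2)$ times a Gaussian-bounded factor. The $L^2_\eta$ norm of such a term is bounded uniformly in $x$.

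**Proof of the Corollary.** The operators $f_0\mapsto M\bar n(t)+E(t/\varepsilon)Qf_0$ are bounded on $X$, uniformly in $\varepsilon$ and $t\le t_0$.

Assume (K), and let $f_0\in\mathcal S$. Then $n_0-\bar n$ solves the transport equation with source $\varepsilon A_1n_0$ and zero initial datum, so it is $O(\varepsilon)$ in $L^2$. Theorem 2 with $N=1$ gives the convergence for such $f_0$. Theorem 1 and density extend it to all of $X$.

Conversely, convergence for all $f_0\in X$, together with (8) and the Banach–Steinhaus theorem, gives statement 3 of Theorem 1. ∎

## 7. Two examples

### 7.1 Three derivatives are necessary

This example completes the proof of Theorem 2. Let $V=x_1$, so that (3) holds and (1) commutes with translations in $x$. By linearity we may use complex data.

Here $\kappa_z(s)=e^{-s-s^2y/2}$ with $y=|\zeta|^2-i\zeta_1$. With $P=1+\lambda$, the equation $\Phi=0$ reads
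$$\lambda=-yP^{-2}+3y^2P^{-4}-15y^3P^{-6}+O(|y|^4).$$
Its small root is therefore $\mu=-y+y^2-4y^3+O(|y|^4)$, that is,
$$\mu(\zeta)=\mu^{(2)}(\zeta)-2i\zeta_1(|\zeta|^2+2\zeta_1^2)+O(|\zeta|^4),\qquad\mu^{(2)}(\zeta)=i\zeta_1-|\zeta|^2-\zeta_1^2 .$$
The eigenfunction $\psi_\zeta=\psi_{z,\mu(\zeta)}$ of Section 5 satisfies $\psi_\zeta(0)=1$, and $\psi_\zeta=M+O(|\zeta|)$ in $\mathcal S$.

Take a nonzero $\chi\in C_c^\infty$, and put $\chi_\varepsilon(\xi)=\chi(\xi-\varepsilon^{-1/2}e_1)$. Let $f_0$ have $x$-Fourier transform $\chi_\varepsilon(\xi)\psi_{\varepsilon\xi}(\eta)$. Then $\|f_0\|_{H^s_l}\le C\varepsilon^{-s/2}$.

At $t=1$, the exact density has Fourier transform $e^{\mu(\varepsilon\xi)/\varepsilon}\chi_\varepsilon$, while $n_0$ has Fourier transform $e^{\mu^{(2)}(\varepsilon\xi)/\varepsilon}\chi_\varepsilon$. On the support of $\chi_\varepsilon$,
$$\operatorname{Re}\mu^{(2)}/\varepsilon=-2+O(\sqrt\varepsilon),\qquad(\mu-\mu^{(2)})/\varepsilon=-6i\sqrt\varepsilon+O(\varepsilon).$$
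Since $Qf_0=O(\sqrt\varepsilon)$ and $|\xi|=O(\varepsilon^{-1/2})$, we also have $\rho f^{\rm MF}-n_0=\varepsilon(n_1+\rho\ell_1)=O(\varepsilon)$.

The error at $t=1$ is therefore at least a positive constant times $\sqrt\varepsilon$. A bound by $C\varepsilon^2\|f_0\|_{H^s_l}$ would require $\sqrt\varepsilon\le C\varepsilon^{2-s/2}$, which forces $s\ge3$. ∎

### 7.2 Proof of Theorem 3(b)

Let $\chi\in C_c^\infty$ be radial and equal to $1$ for $|x|\le1$. For $0<\theta\le1\le b$, put
$$V(x)=\frac{12}{h^2}\,\theta\,\chi(x)\sqrt{|x|^2+\theta^2/b^2}\,.$$
This potential is convex on the unit ball. Outside the ball, $\frac{h^2}{12}|\nabla^2V|\le C\theta$, with $C$ independent of $b$ and $\theta$. Fix $\theta$ so that $C\theta\le1/2$. Then $\mathsf D\ge I/2$ everywhere, for every $b\ge1$.

Since $V$ is even, $\delta(0,\cdot)=0$. Also $\frac{h^2}{12}\nabla^2V(0)=bI$. For $q=0$, $|\zeta|^2=36/b$ and $P=1+\lambda$, we obtain
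$$\Phi=1-\int_0^\infty e^{-Ps-18s^2/b}\,(1-18s^2)\,ds\ \xrightarrow[b\to\infty]{}\ 1-\frac1P+\frac{36}{P^3}=\frac{(P+3)(P^2-4P+12)}{P^3},$$
locally uniformly in $\operatorname{Re}P>0$. The limit vanishes at $\lambda=1\pm2\sqrt2\,i$. By Hurwitz's theorem, $\Phi$ has a zero with $\operatorname{Re}\lambda>1/2$ when $b$ is large.

This potential satisfies every hypothesis of [1, Theorem 9.1]. For Schwartz data, (23)–(25) show that $f^{\rm MF}$ is bounded in $X$ on bounded time intervals, uniformly in $\varepsilon$. By Theorem 3(a), there are real Schwartz data for which the exact solution is not bounded by any power of $1/\varepsilon$ on any interval $[0,t_0]$. For these data the estimate of [1, Theorem 9.1] fails. ∎
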